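# THE CONTACT LOCUS of a GREAT CIRCLE FIBRATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Gluck and Yang found great circle fibrations of $S^{2n+1}$, $n\ge2$, whose orthogonal hyperplane distribution violates the contact condition along a fibre. We show that the condition can be violated everywhere outside an arbitrarily thin neighborhood of $n$ great 3-spheres. On the 5-sphere this is sharp in dimension, and there we also show that an orthogonal distribution which is contact everywhere must be the standard one.*

**THEOREM.** ***Let $n\ge2$. For a smooth fibration $F$ of $S^{2n+1}\subset\mathbb C^{n+1}$ by oriented great circles, let $\alpha_F$ be the one-form dual to the unit vector field along the fibres. The orthogonal distribution $\xi_F=\ker\alpha_F$ is contact exactly where $d\alpha_F$ has rank $2n$.***

***(A) For every $\delta>0$ there is such a fibration $F$, the image of the Hopf fibration under a diffeomorphism moving each point less than $\delta$, for which***

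$$\operatorname{rank}d\alpha_F\ \le\ 2+2\,\#\{\,j<n:\ |x_j|<\delta\,\}\qquad\text{at every point }x=(x_0,\dots,x_n).$$

***In particular, $\xi_F$ is contact only inside an arbitrarily thin neighborhood of $n$ great 3-spheres, and $d\alpha_F$ has rank 2 outside an arbitrarily thin neighborhood of $n$ great $(2n-1)$-spheres.***

***(B) For every $F$, the rank is at least 2 everywhere and equals $2n$ somewhere. If $n$ is even, every great 2-sphere contains a point where the rank is at least 4. So for even $n$, and in particular on $S^5$, the $(2n-1)$-spheres in (A) cannot be replaced by finitely many great spheres of lower dimension.***

***(C) On $S^5$, if $\xi_F$ is contact everywhere, then a diffeomorphism carries $F$ to the Hopf fibration and $\alpha_F$ to the standard contact form.***

# INTRODUCTION

## The key propositions, in words.

**PROPOSITION 1.** ***The Hopf fibres can be tilted, one complex coordinate at a time, by small amounts which oscillate very rapidly. If each tilt oscillates only in the earlier coordinates, and the frequencies decrease fast enough, the tilted circles still fibre the sphere.***

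**PROPOSITION 2.** ***The one-form of the tilted fibration is given by an exact formula, in which each tilt can erase one term of the standard contact form.***

**PROPOSITION 3.** ***Where $d\alpha_F$ has rank 2, the bundle $\xi_F$ is a sum of $n$ copies of a single oriented plane bundle.***

The first two propositions lead to (A), and the third to (B). At the end of the paper we add that, locally, the only restriction on $d\alpha_F$ is that it does not vanish.

## The rank of a fibration.

Let $V$ be the unit vector field along the fibres of $F$, so that $\alpha_F=\langle V,\cdot\rangle$. We use the letter $P$ both for a fibre and for the oriented 2-plane it spans. The base space $M_F$ is then a smooth $2n$-dimensional submanifold of the Grassmann manifold $G_2\mathbb R^{2n+2}$, whose tangent space at $P$ is $\operatorname{Hom}(P,P^\perp)$.

The fibres are geodesics, so $d\alpha_F(V,\cdot)=\langle\nabla_VV,\cdot\rangle=0$. Hence $\alpha_F$ is a connection form on the circle bundle $S^{2n+1}\to M_F$, and $d\alpha_F$ is the pullback of a closed two-form $\omega_F$ on $M_F$. The rank is therefore constant along each fibre.

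The class $h=[\omega_F]/2\pi$ is the Euler class up to sign, and the Gysin sequence gives $H^*(M_F;\mathbb Z)=\mathbb Z[h]/(h^{n+1})$.

## Tools from the literature.

**TOOL 1.** ***At a point $x$ of a fibre $P$, the twisting map $T_x:P^\perp\to P^\perp$, $T_xX=\nabla_XV$, has no real eigenvalues, and***

$$d\alpha_F(X,X')=\langle T_xX,X'\rangle-\langle T_xX',X\rangle .$$

***The tangent space $T_PM_F$ is the graph of $T_x$: it consists of the maps sending $x\mapsto X$ and $V_x\mapsto T_xX$, for $X\in P^\perp$. Thus evaluation at any nonzero vector of $P$ is an isomorphism $T_PM_F\to P^\perp$.***

These are Propositions 1 and 2 of [Gluck-Yang 2019], with the formula taken from the proof of the second.

**TOOL 2.** ***Every diffeomorphism of $S^3$ extends to a diffeomorphism of the 4-ball.*** See [Cerf 1968].

**TOOL 3.** ***Every symplectic form on $\mathbb{CP}^2$ is carried by a diffeomorphism to a positive multiple of the Fubini-Study form.*** See [Taubes 1995 and 1996], which build on [Gromov 1985].

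**TOOL 4.** ***A smooth $2n$-cell in $G_2\mathbb R^{2n+2}$, whose tangent space at $P$ is the graph of a map with no real eigenvalues, agrees near $P$ with the base space of a smooth great circle fibration of the whole sphere.*** See [Cahn-Gluck-Nuchi 2018].

The proof of (A) uses none of these.

## Remarks.

- On $S^3$ the distribution $\xi_F$ is always the standard contact structure [Gluck 2022]; see [Becker 2024] for another proof and for other 3-manifolds. The counterexamples of [Gluck-Yang 2019] prescribe a block triangular twisting map at one point and then apply Tool 4. This lowers the rank to $2n-2$ along one fibre, with no control elsewhere. Counterexamples for line fibrations of Euclidean space appear in [Harrison 2022].

- Changing a form by a small, fast spiral is the device of [Nash 1954], used for symplectic forms in [Gromov 1986]. The difficulty here is that the circles must remain a fibration. Our coordinate-by-coordinate frames were suggested by Gelfand-Cetlin coordinates [Guillemin-Sternberg 1983].

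- The complex structure used in Proposition 3 comes from [McKay 2004], and the last step of that proof is the observability test of [Hautus 1969].

- For (C) we need to know that $M_F$ is diffeomorphic to $\mathbb{CP}^2$. Statements of this kind go back to [Yang 1990] and [McKay 2004], but the revised version of the latter reports errors in both, so we give a direct proof for $S^5$. It uses the fibres lying in a hyperplane, which McKay studied, and the distance from a point to the fibres, which Harrison used for skew fibrations.

- Two questions remain open here for $n\ge3$: whether the 3-spheres in (A) can be replaced by smaller spheres, and whether (C) holds. For the present state of symplectic recognition of $\mathbb{CP}^n$, see [Zhou 2026].

# GREAT CIRCLE FIBRATIONS

## Frames built one coordinate at a time.

Take $z=(z_0,\dots,z_n)\in\mathbb C^{n+1}$ and small complex parameters $w=(w_0,\dots,w_{n-1})$. Put

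$$N_j=|z_0|^2+\dots+|z_j|^2,\qquad \gamma_c=\sqrt{1-N_c|w_c|^2}.$$

Define real-linear maps $R_c:\mathbb C\to\mathbb C$ and $Y_j=Y_j(z,w):\mathbb C\to\mathbb C^{j+1}$ by $Y_0v=z_0v$ and

$$R_cv=\gamma_cv-\overline{z_{c+1}w_cv},\qquad Y_{c+1}v=\big(\,Y_cR_cv,\ \ \gamma_cz_{c+1}v+N_c\,\overline{w_cv}\,\big).\tag{1}$$

The map $Y_j$ depends only on $z_0,\dots,z_j$ and $w_0,\dots,w_{j-1}$. When these $w$'s vanish, $Y_jv=(z_0v,\dots,z_jv)$.

We need two identities:

$$|Y_jv|^2=N_j|v|^2,\tag{2}$$

$$Y_j(sz,\,w/\bar s)\,v=Y_j(z,w)(sv)\qquad\text{for }s\in\mathbb C\setminus\{0\}.\tag{3}$$

Both hold for $j=0$, and we proceed by induction.

For (2), expand the squared norms of the two components of $Y_{c+1}v$. The cross terms $\mp2\gamma_cN_c\operatorname{Re}(z_{c+1}w_cv^2)$ cancel, leaving

$$(N_c+|z_{c+1}|^2)(\gamma_c^2+N_c|w_c|^2)\,|v|^2=N_{c+1}|v|^2 .$$

For (3), the substitution fixes $\gamma_c$, multiplies $N_c$ by $|s|^2$, and replaces $R_cv$ by $s^{-1}R_c(sv)$. Inserting these changes in (1) gives the inductive step.

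## Rapidly turning parameters.

Write $z_j=|z_j|e^{i\theta_j}$. Given a large integer $k$, define the frequencies

$$k_c=k^{\,4^{\,n-1-c}},\qquad 0\le c\le n-1 .$$

They decrease with $c$, the last one is $k$, and

$$k_jk_{j+1}\cdots k_{n-1}\le k_{j-1}^{1/3}\qquad\text{for }1\le j\le n.\tag{4}$$

Fix $0<\varepsilon<1/\sqrt{n+1}$. Suppose that for each large $k$ we have smooth real functions $\rho_{ac}$ on $S^{2n+1}$, for $0\le a<c\le n-1$, which depend only on $|z_0|,\dots,|z_n|$ and satisfy

$$\rho_{ac}=0\ \text{ where }|z_a|<\varepsilon\text{ or }|z_c|<\varepsilon,\qquad \|\rho_{ac}\|_{C^1}\le Kk_c^{-1/2}.\tag{5}$$

Here and below, $K$ stands for constants independent of $k$. Set $w_0=0$ and

$$w_c(z)=\sum_{a<c}\rho_{ac}(z)\,e^{\,i\left((k_c+1)\theta_a-k_c\theta_c\right)},\qquad \Phi(z)=Y_n\big(z,w(z)\big)(1).\tag{6}$$

These functions are smooth by (5), and $\Phi$ maps the sphere to itself by (2).

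Since $w(e^{it}z)=e^{it}w(z)$, identity (3) gives

$$\Phi(e^{it}z)=Y_n(z,w(z))(e^{it}).$$

So $\Phi$ carries each Hopf circle, at unit speed, onto a great circle. Also $\Phi$ tends uniformly to the identity as $k\to\infty$, because $w$ tends uniformly to zero.

**PROPOSITION 1. For all sufficiently large $k$, the map $\Phi$ is a diffeomorphism of $S^{2n+1}$. It therefore carries the Hopf fibration to a smooth fibration by oriented great circles.**

**Proof.**

A local diffeomorphism of $S^{2n+1}$ to itself is a covering map, hence a diffeomorphism. So it is enough to show that the derivative of $\Phi$ is invertible at each point $z^*$, for $k$ beyond a bound independent of $z^*$.

Let $m$ be the first index with $|z^*_m|\ge\varepsilon$. By (5), $w_c=0$ near $z^*$ for all $c\le m$. Near $z^*$ put

$$\zeta=z/z_m,\qquad \eta=\bar z_m\,w(z).$$

Then $\zeta_m=1$ and $|\zeta|\le2/\varepsilon$, and $\eta$ is a function of $\zeta$. By (3), the extension of $\Phi$ which is positively homogeneous of degree one is given by

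$$s\zeta\ \longmapsto\ Y_n(\zeta,\eta(\zeta))(s).$$

This extension preserves norms, so it suffices to show that its derivative is invertible.

Write $Y_j^{(l)}:\mathbb C\to\mathbb C$ for component number $l$ of $Y_j(\zeta,\eta)$. When $\eta=0$, the maps $R_c$, and $Y_j^{(m)}$ for $j\ge m$, are the identity. So they are invertible once $k$ is large. Define

$$L_j=Y_n^{(j)}\circ\big(Y_n^{(m)}\big)^{-1}.$$

By (1), $Y_n^{(l)}=Y_j^{(l)}R_j\cdots R_{n-1}$ whenever $l\le j$. This has two consequences.

- For $j\le m$, the map $L_j$ is multiplication by $\zeta_j$.
- For $j>m$, we have $L_j=Y_j^{(j)}(Y_j^{(m)})^{-1}$. This is a fixed smooth function of $\zeta_0,\dots,\zeta_j$ and $\eta_0,\dots,\eta_{j-1}$, equal to multiplication by $\zeta_j$ when these $\eta$'s vanish.

Use $v=Y_n^{(m)}s$ as a coordinate in place of $s$. Our map becomes $(\zeta,v)\mapsto(L_0v,\dots,L_nv)$, with $L_mv=v$. We must therefore show, for each fixed $v\ne0$, that

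$$\zeta\ \longmapsto\ \big(v^{-1}L_j(\zeta,\eta(\zeta))\,v\big)_{j\ne m}$$

has invertible derivative.

Write this derivative as $I+D$, where $D$ is made of real $2\times2$ blocks $D_{jl}$ with $j,l\ne m$. By the two consequences above, $D_{jl}=0$ for $j<m$, while for $j>m$

$$|D_{jl}|\le K\sum_{c<j}\Big(|\eta_c|+\Big|\frac{\partial\eta_c}{\partial\zeta_l}\Big|\Big).$$

Here $\partial/\partial\zeta_l$ denotes the full real derivative in that variable. Now

$$\eta_c=\sum_{a<c}|z_m|\,\rho_{ac}\,e^{\,i\left((k_c+1)\arg\zeta_a-k_c\arg\zeta_c\right)},$$

and $|\zeta_a|,|\zeta_c|\ge\varepsilon$ on the support of $\rho_{ac}$. The phases involve no variable beyond $\zeta_c$. So (5) gives

$$|\eta_c|\le Kk_c^{-1/2},\qquad \Big|\frac{\partial\eta_c}{\partial\zeta_l}\Big|\le\begin{cases}Kk_c^{1/2}&\text{if }l\le c,\\ Kk_c^{-1/2}&\text{if }l>c.\end{cases}$$

Since the frequencies decrease, it follows that for $j>m$

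$$|D_{jl}|\le Kk_l^{1/2}\quad\text{if }l<j,\qquad\qquad |D_{jl}|\le Kk_{j-1}^{-1/2}\quad\text{if }l\ge j .$$

Conjugate $D$ by the block diagonal matrix with scalar entries $t_j=(k_0k_1\cdots k_{j-1})^{-1}$. This multiplies $D_{jl}$ by $t_j/t_l$.

If $l<j$, this factor is at most $1/k_l$, and the new block has size at most $Kk_l^{-1/2}$.

If $l\ge j$, the factor is at most $k_{j-1}^{1/3}$ by (4), and the new block has size at most $Kk_{j-1}^{-1/6}$.

Thus $I+D$ is conjugate to a matrix within $Kk^{-1/6}$ of the identity, and is invertible for large $k$. ∎

# CONTACT STRUCTURES

## The one-form of the tilted fibration.

For a complex-valued function $u$, put $\mu(u)=\operatorname{Im}(\bar u\,du)=|u|^2\,d\arg u$. Then

$$\mu(uu')=|u|^2\mu(u')+|u'|^2\mu(u),$$

and $\mu$ vanishes on real-valued functions. The standard contact form is $\sum_j\mu(z_j)$.

**PROPOSITION 2. Let $F$ be the fibration of Proposition 1. Put $A_n=1$ and $A_j=\prod_{c=j}^{n-1}\big(1-N_{c+1}|w_c|^2\big)$ for $j<n$. Then**

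$$\Phi^*\alpha_F=\sum_{j=0}^nA_j\,\mu(z_j)+\sum_{c=1}^{n-1}A_{c+1}N_cN_{c+1}\,\mu(w_c).\tag{7}$$

**Proof.**

To a smooth family $Y$ of real-linear maps from $\mathbb C$ to a Euclidean space, attach the one-form

$$\lambda(Y)=\tfrac12\big(\langle Y(i),dY(1)\rangle-\langle Y(1),dY(i)\rangle\big).$$

On the sphere, $Y_n(1)=\Phi$ and $Y_n(i)=V\circ\Phi$ are orthogonal to one another. Hence $\lambda(Y_n)=\langle Y_n(i),dY_n(1)\rangle=\Phi^*\alpha_F$.

The form $\lambda$ obeys three rules.

1. It is additive over orthogonal components of the target.
2. If $Yv=uv+\overline{u'v}$, then $\lambda(Y)=\mu(u)+\mu(u')$ and $\det Y=|u|^2-|u'|^2$.
3. If $|Yv|^2=N|v|^2$, and $R$ is a family of real-linear maps $\mathbb C\to\mathbb C$, then $\lambda(YR)=(\det R)\,\lambda(Y)+N\lambda(R)$.

The first two follow by expanding the definition. For the third, use the Leibniz rule. The terms containing $dY$ are an alternating bilinear form evaluated on $R(1)$ and $R(i)$, which gives the factor $\det R$. The terms containing $dR$ give $N\lambda(R)$.

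We apply these rules to (1). Since $\det R_c=\gamma_c^2-|z_{c+1}w_c|^2=1-N_{c+1}|w_c|^2$, we get

$$\begin{aligned}\lambda(Y_{c+1})&=(\det R_c)\,\lambda(Y_c)+N_c\,\mu(z_{c+1}w_c)+\gamma_c^2\,\mu(z_{c+1})+N_c^2\,\mu(w_c)\\&=\big(1-N_{c+1}|w_c|^2\big)\lambda(Y_c)+\mu(z_{c+1})+N_cN_{c+1}\,\mu(w_c).\end{aligned}$$

Iterating from $\lambda(Y_0)=\mu(z_0)$ gives (7). ∎

## Points of rank two.

**PROPOSITION 3. Let $E$ be a Euclidean vector bundle of rank $2n$ over a compact space, and $T$ an endomorphism of $E$ with no real eigenvalues. Suppose that $\sigma(X,X')=\langle TX,X'\rangle-\langle TX',X\rangle$ has rank 2 at every point. Then $E$ is isomorphic to the sum of $n$ copies of the oriented plane bundle $Q=E/\ker\sigma$.**

**Proof.**

Let $J$ act on the complexification of $E$ as $i$ on the generalized eigenspaces of $T$ with eigenvalue in the upper half-plane, and as $-i$ on the others. Then $J$ is real, varies continuously, and commutes with $T$. So $T$ is a complex-linear map of $(E,J)$ with all eigenvalues in the upper half-plane.

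If $X$ is an eigenvector, with $TX=aX+bJX$ and $b>0$, then

$$\sigma(X,JX)=b\,\big(|X|^2+|JX|^2\big)>0 .$$

The form $\sigma$ descends to an area form on $Q$. Choose a complex structure $J_Q$ on $Q$ with $\sigma(q,J_Qq)>0$ for $q\neq0$. Let $\ell:E\to Q$ be the projection, and let $\ell'=\tfrac12(\ell-J_Q\ell J)$ be its complex-linear part.

If $\ell'X=0$, then $\ell JX=-J_Q\ell X$, and so $\sigma(X,JX)\le0$. Hence $\ell'$ kills no eigenvector of $T$.

Now consider the complex-linear map

$$(\ell',\ \ell'T,\ \dots,\ \ell'T^{n-1}):E\to Q\oplus\dots\oplus Q .$$

Its kernel is $T$-invariant by the Cayley-Hamilton theorem. A nonzero kernel would therefore contain an eigenvector of $T$ killed by $\ell'$. So the map is injective, and by dimension it is an isomorphism. ∎

# OBSTRUCTIONS AND EXAMPLES

## What every fibration must satisfy: proof of (B).

If $d\alpha_F$ vanished at $x$, then by Tool 1 the map $T_x$ would be symmetric, and would have a real eigenvalue. So the rank is at least 2.

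Since $h^n\ne0$, the form $\omega_F^n$ does not vanish identically. So the rank is $2n$ somewhere.

Now let $n$ be even, and suppose that the rank is 2 at every point of a great 2-sphere $\Sigma$.

Antipodal points lie on the same fibre and $V_{-x}=-V_x$, so $T_{-x}=T_x$. Thus the planes $P$, their complements $P^\perp$ and the maps $T$ descend to $\Sigma/\pm1=\mathbb{RP}^2$.

There the bundle $P$ is the sum of the lines spanned by $x$ and by $V_x$, each a copy of the tautological line bundle. Its total Stiefel-Whitney class is $(1+\tau)^2=1+\tau^2$, where $\tau$ generates $H^1(\mathbb{RP}^2;\mathbb Z_2)$. Since $P\oplus P^\perp$ is trivial,

$$w_2(P^\perp)=\tau^2\ne0 .$$

But Proposition 3 gives $w_2(P^\perp)=n\,w_2(Q)=0$, a contradiction.

Finally, given finitely many great spheres of dimension at most $2n-2$, a generic great 2-sphere misses all of them. It then misses a fixed neighborhood of their union, so the points of rank at least 4 cannot be confined to that neighborhood. ∎

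**A weaker lower bound holds for every $n$ and every rank.** Let $1\le r<n$. The integral of $\omega_F^{r+1}$ is nonzero over any $(2r+2)$-cycle which is nonzero in the real homology of $M_F$, so each such cycle meets the set where the rank exceeds $2r$.

By general position, this set cannot lie in a regular neighborhood of a subcomplex of $M_F$ of dimension less than $2(n-r)-2$. In (A) it lies in a thin neighborhood of finitely many linear subspaces $\mathbb{CP}^{n-r}$, of dimension $2(n-r)$. So the dimensions in (A) are always within two of the best possible.

## The 5-sphere: proof of (C).

**First we show that the base space of any smooth great circle fibration of $S^5$ is diffeomorphic to $\mathbb{CP}^2$.**

Fix a unit vector $p\in\mathbb R^6$. For $P\in M_F$, write $p=p'+p''$ with $p'\in P$ and $p''\in P^\perp$, and define

$$\varphi(P)=|p'|^2=1-|p''|^2 .$$

For $U\in T_PM_F\subset\operatorname{Hom}(P,P^\perp)$ we have $d\varphi(U)=2\langle p'',Up'\rangle$. We examine three cases, each by means of Tool 1.

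- If $0<\varphi(P)<1$, we can choose $U$ with $Up'=p''$. So $P$ is a regular point.

- The value 1 is taken only at the fibre through $p$. There the section $p''$ of $P^\perp$ vanishes, with invertible derivative $U\mapsto-Up$. So this point is a nondegenerate maximum.

- The value 0 is taken on the zero set $B$ of the section $p'$ of $P$. There the derivative of $p'$ is $U\mapsto U^{tr}p$. This is onto, because for each nonzero $e\in P$ some $U$ has $\langle p,Ue\rangle\ne0$. So $B$ is a closed surface and a nondegenerate minimum. It is nonempty because $\varphi$ attains its minimum at a critical point.

Hence $M_F$ is the union of a 4-ball and a disk bundle over $B$, glued along their boundaries.

The homotopy sequence of the fibration shows that $M_F$ is connected and simply connected. The same is then true of the complement of the ball, and so of $B$. Thus $B$ is a 2-sphere.

The disk bundle has boundary $S^3$, so its Euler number is $\pm1$, and it is diffeomorphic to $\mathbb{CP}^2$ minus an open ball. By Tool 2, $M_F$ is diffeomorphic to $\mathbb{CP}^2$.

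**Now suppose that $\xi_F$ is contact everywhere.**

Then $\omega_F$ is symplectic. Let $H$ be the Hopf fibration, for which $\omega_H$ is a multiple of the Fubini-Study form. By Tool 3 there is a diffeomorphism $\psi:M_H\to M_F$ with $\psi^*\omega_F$ a positive multiple of $\omega_H$. Both forms represent $2\pi$ times an integral generator, so $\psi^*\omega_F=\omega_H$.

Therefore $\psi$ matches the Euler classes of the two circle bundles, and lifts to an equivariant diffeomorphism $\Psi$ of $S^5$.

The connection forms $\Psi^*\alpha_F$ and $\alpha_H$ have the same curvature. So they differ by the pullback of a closed one-form on $\mathbb{CP}^2$, which we may write as $du$. Precomposing $\Psi$ with rotation of each Hopf fibre through the angle $-u$ removes this difference. ∎

## The examples on all spheres: proof of (A).

We will choose the amplitudes $\rho_{ac}$ so as to erase the term $d\theta_c$ from (7), transferring it to an earlier angle $\theta_a$. This requires $z_a$ and $z_c$ to stay away from zero, so the index $a$ must change from place to place. While it changes, the term $d\theta_c$ reappears. We arrange for these changes to occur at different thresholds for different $c$.

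**The cutoff functions.**

Choose $0<\varepsilon<1/\sqrt{n+1}$ with $2n\varepsilon<\delta/2$. Consider the disjoint intervals

$$I_0=[0,2\varepsilon],\qquad I_c=[(2c+1)\varepsilon,\ (2c+2)\varepsilon]\quad(1\le c\le n-1),$$

which lie in increasing order in $[0,2n\varepsilon]$.

Choose smooth functions $[0,\infty)\to[0,1]$ as follows. The function $f_0$ is 0 on $[0,\varepsilon]$ and 1 to the right of $I_0$. For $c\ge1$, the functions $f_c$ and $g_c$ have disjoint supports, with $f_c=1$ to the right of $I_c$ and $g_c=1$ to the left of it. For $0\le a<c\le n-1$, put

$$\chi_{ac}(z)=f_0(|z_c|)\ f_c(|z_a|)\ \prod_{b<a}g_c(|z_b|).$$

These functions are smooth, and $\chi_{ac}$ vanishes where $|z_a|<\varepsilon$ or $|z_c|<\varepsilon$. For fixed $c$ their supports are disjoint: if $a<a'$, then $\chi_{ac}$ has the factor $f_c(|z_a|)$, while $\chi_{a'c}$ has the factor $g_c(|z_a|)$.

**The amplitudes.**

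We will take $\rho_{ac}$ to be a multiple of $\chi_{ac}$. Because the supports are disjoint,

$$|w_c|^2=\sum_a\rho_{ac}^2,\qquad \mu(w_c)=\sum_a\rho_{ac}^2\big((k_c+1)\,d\theta_a-k_c\,d\theta_c\big).$$

So wherever all coordinates are nonzero, (7) takes the form $\Phi^*\alpha_F=\sum_{j=0}^np_j\,d\theta_j$. For $1\le c\le n-1$ the coefficient is

$$p_c=A_{c+1}|z_c|^2+u_c-A_{c+1}N_{c+1}\big(|z_c|^2+k_cN_c\big)|w_c|^2,\tag{8}$$

where

$$u_c=\sum_{b=c+1}^{n-1}(k_b+1)\,A_{b+1}N_bN_{b+1}\,\rho_{cb}^2 .$$

Both $A_{c+1}$ and $u_c$ involve only amplitudes whose second index exceeds $c$. We can therefore define, for $c=n-1,\ n-2,\ \dots,\ 1$ in turn,

$$\rho_{ac}=\chi_{ac}\left(\frac{A_{c+1}|z_c|^2+u_c}{A_{c+1}N_{c+1}\big(|z_c|^2+k_cN_c\big)}\right)^{1/2}.\tag{9}$$

We check (5) by the same downward induction. Suppose it holds for all second indices greater than $c$. Then $A_{c+1}\to1$ in $C^1$ as $k\to\infty$, and $u_c$ is nonnegative and bounded in $C^1$.

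On the support of $\chi_{ac}$, the quantities $|z_c|^2$, $N_c$ and $N_{c+1}$ are all at least $\varepsilon^2$. There, $k_c$ times the fraction in (9) is bounded in $C^1$ and bounded below by a positive constant, uniformly in large $k$. So $\rho_{ac}$ is smooth and satisfies (5).

Now fix $k$ so large that Proposition 1 applies and $\Phi$ moves each point less than $\delta/2$. Let $F$ be the resulting fibration. Substituting (9) in (8) gives

$$p_c=\Big(1-\sum_{a<c}\chi_{ac}^2\Big)\big(A_{c+1}|z_c|^2+u_c\big).\tag{10}$$

**Counting the terms which survive.**

Fix any point $z$ of the sphere. Call an index $c\in\{0,\dots,n-1\}$ ***erased*** if

1. $|z_c|$ is not in $I_0$;
2. for some $a<c$, the number $|z_a|$ lies to the right of $I_c$;
3. for no $a<c$ does $|z_a|$ lie in $I_c$.

If $c$ is erased, take the first index $a$ as in condition 2. Then $\chi_{ac}=1$ near $z$, and so $p_c=0$ near $z$ by (10).

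Call an index $j\le n-1$ ***small*** if $|z_j|\le2n\varepsilon$, and let $\nu$ be the number of small indices.

**We claim that at most $\nu+1$ of the indices $0,\dots,n-1$ are not erased.**

Let $c_*$ be the largest index for which condition 2 fails. It exists because condition 2 fails for $c=0$. To each non-erased index $c\ne c_*$ we assign a small index.

- If $c<c_*$, then $|z_c|\le\max I_{c_*}$, so $c$ is small. Assign $c$ to itself.
- If $c>c_*$ and $|z_c|\in I_0$, again assign $c$ to itself.
- If $c>c_*$ and $|z_c|\notin I_0$, then condition 3 must fail. Assign to $c$ an index $a<c$ with $|z_a|\in I_c$. Since $I_c$ lies to the right of $I_{c_*}$, we have $a\ge c_*$.

The first case produces distinct indices below $c_*$, and the other two produce indices at least $c_*$. In those two cases, the interval containing the modulus of the assigned coordinate tells us which case occurred, and hence what $c$ was. So the assignment is injective, proving the claim.

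**The rank.**

Let $\mathcal S$ be the set of non-erased indices among $0,\dots,n-1$. Near $z$, wherever all coordinates are nonzero,

$$\Phi^*\alpha_F=p_n\,d\theta_n+\sum_{c\in\mathcal S}p_c\,d\theta_c .$$

The coefficients add up to 1, because $\Phi$ carries the Hopf vector field $\sum\partial/\partial\theta_j$ to $V$. Hence

$$\Phi^*d\alpha_F=\sum_{c\in\mathcal S}dp_c\wedge d(\theta_c-\theta_n),$$

which has rank at most $2(\nu+1)$. This bound holds on a dense subset of a neighborhood of $z$, and so it holds at $z$ itself.

At $x=\Phi(z)$, every small index $j$ satisfies $|x_j|<2n\varepsilon+\delta/2<\delta$. This proves the inequality in (A).

In particular, the rank can exceed $2r$ only where at least $r$ of $x_0,\dots,x_{n-1}$ have modulus less than $\delta$. For $r=n-1$, such points are close to the $n$ great 3-spheres on which only $x_j$ and $x_n$ are nonzero, for some $j<n$. For $r=1$, they are close to the $n$ great spheres $\{x_j=0\}$, $j<n$, and away from these the rank is exactly 2 by (B). ∎

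Replacing each $\rho_{ac}$ by $t\rho_{ac}$, $0\le t\le1$, preserves (5). So these examples can also be joined to the Hopf fibration through great circle fibrations.

## There is no further local restriction.

**Every germ at $0\in\mathbb R^{2n}$ of a closed two-form $\sigma$ with $\sigma(0)\ne0$ is the germ of some $\omega_F$, in suitable local coordinates on $M_F$.**

**Proof.**

Let $\sigma(0)$ have rank $2r$. On $P^\perp\cong\mathbb C^n$, put $T=S+i\Delta$. Here $S$ has ones just above and below the diagonal and zeros elsewhere, and $\Delta$ is diagonal with $r$ ones followed by zeros. Then $T-T^{tr}=2i\Delta$ has real rank $2r$.

If $Tv=av$ with $a$ real, then taking imaginary parts in the Hermitian product with $v$ gives $\Delta v=0$. So $v_1=0$ and $Sv=av$, which forces $v_2=\dots=v_n=0$ in turn. Thus $T$ has no real eigenvalues.

On the space of orthonormal 2-frames $(e_1,e_2)$, the form $d\langle e_2,de_1\rangle$ descends to a closed two-form $\Omega$ on $G_2\mathbb R^{2n+2}$, which restricts to $\omega_F$ on every $M_F$. Its value at $P$ is the nondegenerate form

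$$\Omega_0(U,U')=\langle Ue_2,U'e_1\rangle-\langle U'e_2,Ue_1\rangle .$$

On the graph of $T$ this has rank $2r$. Choose a linear isomorphism $\iota$ from $\mathbb R^{2n}$ onto that graph with $\iota^*\Omega_0=\sigma(0)$, and a linear left inverse $\pi:\operatorname{Hom}(P,P^\perp)\to\mathbb R^{2n}$.

In the chart $\operatorname{Hom}(P,P^\perp)$, the closed forms $\Omega$ and

$$\Omega'=\Omega_0+\pi^*\big(\sigma-\sigma(0)\big)$$

agree at the origin. By Moser's proof of Darboux's theorem, there is a local diffeomorphism $\psi$, fixing the origin with derivative the identity there, such that $\psi^*\Omega=\Omega'$.

The cell $\psi\circ\iota$ is tangent at $P$ to the graph of $T$, and it pulls $\Omega$ back to $\sigma$. By Tool 4 it agrees near $P$ with some $M_F$. ∎

## REFERENCES

1954 John Nash, *$C^1$ isometric imbeddings*, Annals of Math. 60, 383-396.

1968 Jean Cerf, *Sur les difféomorphismes de la sphère de dimension trois ($\Gamma_4=0$)*, Lecture Notes in Math. 53, Springer.

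1969 M. L. J. Hautus, *Controllability and observability conditions of linear autonomous systems*, Indag. Math. 31, 443-448.

1983 Victor Guillemin and Shlomo Sternberg, *The Gelfand-Cetlin system and quantization of the complex flag manifolds*, J. Funct. Anal. 52, 106-128.

1985 Mikhail Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82, 307-347.

1986 Mikhail Gromov, *Partial Differential Relations*, Springer.

1990 C. T. Yang, *Smooth great circle fibrations and an application to the topological Blaschke conjecture*, Trans. Amer. Math. Soc. 320, 507-524.

1995 Clifford Taubes, *The Seiberg-Witten and Gromov invariants*, Math. Res. Lett. 2, 221-238.

1996 Clifford Taubes, *SW ⇒ Gr: from the Seiberg-Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9, 845-918.

2004 Benjamin McKay, *The Blaschke conjecture and great circle fibrations of spheres*, Amer. J. Math. 126, 1155-1191; revised version, arXiv:math/0112027.

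2018 Patricia Cahn, Herman Gluck and Haggai Nuchi, *Germs of fibrations of spheres by great circles always extend to the whole sphere*, Algebr. Geom. Topol. 18, 1323-1360.

2019 Herman Gluck and Jingye Yang, *Great circle fibrations and contact structures on odd-dimensional spheres*, arXiv:1901.06370.

2022 Herman Gluck, *Great circle fibrations and contact structures on the 3-sphere*, Geom. Dedicata 216:72.

2022 Michael Harrison, *Skew and sphere fibrations*, arXiv:2203.16412.

2024 Tilman Becker, *Geodesic vector fields, induced contact structures and tightness in dimension three*, arXiv:2403.12903.

2026 Zhengyi Zhou, *Symplectic $\mathbb{CP}^n$ recognition and filling rigidity via Rabinowitz Floer homology*, arXiv:2611.23833.
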